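# The homology of free Jordan algebras and the exact range of the Kashuba–Mathieu conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashuba and Mathieu conjectured that the Tits–Allison–Gao Lie algebra of the free Jordan algebra $J(D)$ has no $\mathfrak{sl}_2$-invariant homology in positive degrees. They proved that this would imply a formula for $\dim J_n(D)$. Dotsenko and Hentzel found by computer that the formula fails for $D=2$, $n=19$. We determine, for every $D$, exactly which invariant and adjoint homology groups vanish. For $D=2$ we compute the entire homology. We show that the dimension formula fails for every $D\ge2$, and that the character formula fails already in degree 13 for $D\ge 3$. We also find the minimal generators of the ideal of special identities in three variables, as a $GL_3$-module. No proof uses a computer.

## 1. Introduction

The ground field $K$ has characteristic zero. Let $V$ have basis $x_1,\dots,x_D$, and let $J(D)$ be the free non-unital Jordan algebra on $V$. For a Jordan algebra $J$, the Tits–Allison–Gao Lie algebra is
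$$TAG(J)=\mathfrak{sl}_2\otimes J\ \oplus\ \mathcal BJ,\qquad \mathcal BJ=\Lambda^2J/\langle a\wedge a^2\rangle ;$$
see [KM, §3.3]. Put $\mathfrak g_D=TAG(J(D))$.

Let $L(n)$ be the simple $\mathfrak{sl}_2$-module of dimension $n+1$, and write
$$H_k^{(j)}(\mathfrak g)=\operatorname{Hom}_{\mathfrak{sl}_2}(L(2j),H_k(\mathfrak g)).$$
Unqualified, "degree" means degree in the generators. We write $\mathbb S_\lambda$ for a Schur functor and $\lambda'$ for the transposed partition.

### Known results

The conjectures of [KM] are the following.

* **Conjecture 3.** $H^{(0)}_k(\mathfrak g_D)=0$ for $k\ge1$.
* **Conjecture 2.** In addition, $H^{(1)}_k(\mathfrak g_D)=0$ for $k\ge2$.
* **Conjecture 1.** The characters of $J(D)$ and $\operatorname{Inner}J(D)$ are the unique series $\mathsf a,\mathsf b$ without constant term such that $\Lambda_{-1}(\mathsf a\,[L(2)]+\mathsf b)$ contains $L(0)$ with multiplicity $1$ and $L(2)$ with multiplicity $-[V]$. Here $\Lambda_{-1}=\sum(-1)^k\Lambda^k$.

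The *weakest version* of Conjecture 1 says that the numbers $a_n=\dim J_n(D)$ satisfy
$$\operatorname{Res}_{t=0}\,\bigl(Dzt^{-1}+1-Dz-t\bigr)\prod_{n\ge1}\bigl(1-z^n(t+t^{-1})+z^{2n}\bigr)^{a_n}\,dt=0. \tag{E}$$

Using the cyclicity of the Jordan operad, [KM, Theorem 2] proves that Conjecture 3 for $D+1$ implies Conjecture 1 for $D$. All the conjectures hold for $D=1$ by the Garland–Lepowsky theorem [GL]. For every $D$, [KM, §§3.5, 4] proves
$$H_1(\mathfrak g_D)=L(2)\otimes V,\qquad H_2^{(0)}(\mathfrak g_D)=H_2^{(1)}(\mathfrak g_D)=H_3^{(0)}(\mathfrak g_D)=0. \tag{1}$$

Dotsenko and Hentzel [DH] found by computer that the predicted dimension is wrong for $D=2$ in degree 19. They also checked that it is right for $D=2$ up to degree 18, for $D=3$ up to degree 12, and for all $D$ up to degree 10. It follows that Conjecture 2 fails for $D\ge2$ and Conjecture 3 fails for $D\ge3$. This deduction goes through Euler characteristics and does not say which homology groups are nonzero.

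Lau and Mathieu [LM] deduced that the Tits–Allison–Gao algebra of the free unital Jordan algebra is not of type $FP_\infty$ for $D\geq3$.

### New results

The first theorem decides Conjectures 2 and 3 in every homological degree.

**Theorem A.** *For $D\ge2$ the invariant and adjoint homology is nonzero exactly in the following cases.*

| | $D=2$ | $D\ge3$ |
|---|---|---|
| $H_k^{(0)}(\mathfrak g_D)$, $k\ge1$ | $k\ge5$ | $k\ge4$ |
| $H_k^{(1)}(\mathfrak g_D)$, $k\ge2$ | $k\ge4$ | $k\ge3$ |

*Each of these nonzero spaces is infinite-dimensional.*

Thus (1) is optimal for $D\ge3$, and exactly two more groups vanish for $D=2$.

The algebra studied in [LM] is $\mathfrak{sl}_2\ltimes\mathfrak g_D$, whose homology is $H_*(\mathfrak{sl}_2)\otimes H^{(0)}_*(\mathfrak g_D)$. By Theorem A, it is not of type $FP_4$ for $D\ge3$, and not of type $FP_5$ for $D=2$.

To state the homology formula, define $GL(V)$-modules $M_\lambda$ by
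$$\Lambda(\operatorname{Sym}^2E\otimes V)=\bigoplus_\lambda \mathbb S_\lambda E\otimes M_\lambda , \tag{2}$$
functorially in the vector space $E$. The module $M_\lambda$ has degree $|\lambda|/2$. By Littlewood's formula [M, I.5, Ex. 9], in Frobenius notation,
$$\Lambda(\operatorname{Sym}^2E)=\bigoplus_{\mu=(b_1+1,\dots,b_r+1\,|\,b_1,\dots,b_r)}\mathbb S_\mu E. \tag{3}$$
So the weight multiplicities of $M_\lambda$ are explicit sums of Littlewood–Richardson coefficients.

Let $j\ge0$, and let $S$ be a finite subset of $\mathbb Z_{>0}\setminus\{2j+1\}$. List the set
$$S\cup\{-t: t>0,\ t\notin S,\ t\ne 2j+1\}$$
as $y_1>y_2>\cdots$. Define a partition $\lambda(j,S)$ and an integer $k(j,S)$ by
$$\lambda(j,S)'_i=y_i+i+1,\qquad k(j,S)=j+\#\{s\in S:s>2j+1\}.$$
Then $M_{\lambda(j,S)}$ has degree $j+\sum_{s\in S}s$.

**Theorem B.** *For $D=2$ and all $j,k\ge0$,*
$$H_k^{(j)}(\mathfrak g_2)\cong\bigoplus_{S:\ k(j,S)=k}M_{\lambda(j,S)}$$
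*as $GL(V)$-modules. In particular,*
$$H_5^{(0)}(\mathfrak g_2)\cong(\det V)^{10}\otimes\operatorname{Sym}(\mathfrak{gl}_5\otimes V)^{GL_5}.$$

**Theorem C.**

1. *For $D=2$, $\ \mathsf a=[J(2)]+[\mathbb S_{(10,9)}V]$ modulo terms of degree $\ge20$.*
2. *For $D\ge3$, Conjecture 1 fails in degree 13. In multidegree $(6,6,1)$ it predicts dimension 6015, and the true dimension is 6016.*
3. *The weakest version (E) is false for every $D\ge2$.*

Part 1 explains the counterexample of [DH]. Part 3 does not follow from the failure of the character formula, since errors in different multidegrees could cancel.

Finally, let $SI\subset J(3)$ be the ideal of special identities, that is, the kernel of the map to the free associative algebra. Sverchkov [S] proved that all its elements are consequences of Glennie's identity. We determine its minimal generators as an ordinary ideal.

**Theorem D.** *For $D=3$,*
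$$SI/(J(3)\cdot SI)\cong \mathbb S_{(3,3,2)}V\otimes\operatorname{Sym}(V).$$
*So a minimal homogeneous generating set of $SI$ has exactly $3\binom{n+2}2$ elements of degree $8+n$, for each $n\ge0$, and no others.*

The main step is to enlarge a Chevalley–Eilenberg complex by cyclic words, without changing its homology. The enlarged complex is built from Littlewood complexes, whose homology was computed by Sam, Snowden and Weyman [SSW]. The use of stable invariant theory is in the tradition of Loday and Procesi [LP].

## 2. The homology of a matrix Lie algebra

Let $A$ be the free non-unital associative algebra on $V$. Let $*$ be the reversal of words, with eigenspaces $A^\pm$. Define Lie subalgebras of the $2\times2$ matrices over $A$:
$$\mathfrak u=\mathfrak{sl}_2\otimes A^+\oplus 1\otimes A^-,\qquad \mathfrak h_D=\mathfrak{sl}_2\otimes A^+\oplus 1\otimes(A^-\cap[A,A]).$$

**Theorem 2.1.** *For every $D$,*
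$$H^{(j)}_k(\mathfrak h_D)\cong\bigoplus_{S:\ k(j,S)=k}M_{\lambda(j,S)}.$$

*Proof.* **Step 1: notation.** Let $W$ have basis $p,q$ and symplectic form $\omega$ with $\omega(p,q)=1$. Identify the $2\times 2$ matrices over $A$ with $W\otimes A\otimes W$, with product
$$(w_1\otimes a\otimes w_2)(w_3\otimes b\otimes w_4)=\omega(w_2,w_3)\,w_1\otimes ab\otimes w_4.$$
Then $\mathfrak u$ is spanned by the trilinear symbols
$$\langle w,a,w'\rangle=w\otimes a\otimes w'+w'\otimes a^*\otimes w,$$
subject only to $\langle w,a,w'\rangle=\langle w',a^*,w\rangle$. The bracket is
$$\begin{aligned}[\langle w_1,a,w_2\rangle,\langle w_3,b,w_4\rangle]={}&\omega(w_2,w_3)\langle w_1,ab,w_4\rangle+\omega(w_1,w_3)\langle w_2,a^*b,w_4\rangle\\&+\omega(w_2,w_4)\langle w_1,ab^*,w_3\rangle+\omega(w_1,w_4)\langle w_2,a^*b^*,w_3\rangle .\end{aligned}\tag{4}$$

Put $N=A/([A,A]+A^+)$. This is the span of the cyclic words $\bar a$, modulo $\overline{a^*}=-\bar a$. The map
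$$\tau:\mathfrak u\to N,\qquad \langle w,a,w'\rangle\mapsto\omega(w,w')\,\bar a$$
is onto, with kernel $\mathfrak h_D$.

**Step 2: paths and cycles.** Fix a degree $m$ and a space $E$ with $\dim E\ge2m$. Put
$$Q=\operatorname{Sym}(W\otimes E)\otimes\Lambda(\Lambda^2E),\qquad R=Q\otimes\Lambda(\operatorname{Sym}^2E^*\otimes V).$$
We regard $R$ as the free supercommutative algebra on the entries of two even column vectors $p,q$, an odd skew-symmetric matrix $\xi$, and odd symmetric matrices $X_1,\dots,X_D$.

For a word $a=x_{i_1}\cdots x_{i_n}$ put
$$X(a)=X_{i_1}\xi X_{i_2}\xi\cdots\xi X_{i_n}.$$
Then $X(a)^T=X(a^*)$. Indeed, reversing $2n-1$ odd factors gives the sign $(-1)^{n-1}$, and transposing the copies of $\xi$ gives the same sign.

Hence the odd invariant $w^TX(a)w'$, which we call a *path*, equals $w'^TX(a^*)w$. The even invariant $\operatorname{tr}(X(a)\xi)$, which we call a *cycle*, changes sign when $a$ is reversed. It is unchanged when $a$ is rotated, because the matrices $X_i\xi$ have even entries. We obtain an algebra homomorphism
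$$\Lambda\mathfrak u\otimes\operatorname{Sym}N\longrightarrow R^{GL(E)},\qquad \langle w,a,w'\rangle\mapsto w^TX(a)w',\quad \bar a\mapsto\operatorname{tr}(X(a)\xi). \tag{5}$$

This map is bijective in degree $m$. To see this, recall that the complete contractions form a basis of $(E^{\otimes2m}\otimes E^{*\otimes2m})^{GL(E)}$ when $\dim E\ge2m$. Passing to symmetric and exterior powers means taking coinvariants of finite groups, which commutes with taking $GL(E)$-invariants. So the degree $m$ part of $R^{GL(E)}$ is spanned by labelled contraction graphs, and the only relations are the signed isomorphisms of graphs.

Each such graph is a disjoint union of paths and cycles. The isomorphisms are generated by permuting components, reversing components and rotating cycles. The resulting relations are exactly the defining relations of the left side of (5).

**Step 3: the differential.** Consider the operator
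$$\delta=\sum_{i,l}\xi_{il}\,\partial_{p_i}\partial_{q_l}$$
on $Q$ and on $R$. It has square zero and commutes with $GL(E)\times SL(W)\times GL(V)$. It is linear over the cycles. For paths $f,g$, direct differentiation gives $\delta f=\tau(f)$ and
$$\delta(fg)=\delta(f)g-f\delta(g)-\sum_{i,l}\bigl(\partial_{p_i}f\;\xi_{il}\;\partial_{q_l}g-\partial_{q_i}f\;\xi_{il}\;\partial_{p_l}g\bigr).$$
The last sum joins an end of $f$ to an end of $g$ in all four ways. By (4) it equals $[f,g]$.

Since $\delta$ has order two, it corresponds under (5) to $d_{CE}+d_\tau$. Here $d_{CE}$ is the Chevalley–Eilenberg differential of $\mathfrak u$, and $d_\tau$ is the Koszul differential of $\tau$. The homological degree is the number of paths, which is half the degree in $p,q$.

The inclusion $\Lambda\mathfrak h_D\subset\Lambda\mathfrak u\otimes\operatorname{Sym}N$ is a quasi-isomorphism. Indeed, filter both complexes by the total number of factors. This filtration is finite in each degree. The associated graded differential is $d_\tau$, and its homology is $\Lambda(\ker\tau)=\Lambda\mathfrak h_D$ because $\tau$ is onto. Therefore, in degree $m$,
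$$H_*(\mathfrak h_D)\cong\bigl(H(Q,\delta)\otimes\Lambda(\operatorname{Sym}^2E^*\otimes V)\bigr)^{GL(E)}. \tag{6}$$

**Step 4: the homology of $Q$.** The complex $Q$ is the graded dual of the Koszul complex on the space of quadrics $\Lambda^2E^*\subset\operatorname{Sym}(W^*\otimes E^*)$. We use the main theorem of [SSW, §§3.2, 3.4, 3.5] for the group $Sp_2$. (Its invariant part goes back to [JPW].) After dualizing, it reads as follows.

> Put $\rho=(-2,-3,\dots)$. Then $H(Q,\delta)$ is the sum of the modules $\mathbb S_\lambda E\otimes L(n)$, each taken once, over the pairs $(\lambda,n)$ such that $\lambda'+\rho=w((1^n)+\rho)$ for a finite signed permutation $w$. The degree of this summand in $\xi$ is the type $B$ Coxeter length of $w$.

Only even $|\lambda|$, hence only $n=2j$, contributes to (6). We have
$$(1^{2j})+\rho=(-1,\dots,-2j,-2j-2,-2j-3,\dots).$$
The element $w$ changes the signs of the entries $-s$, for $s$ in some finite set $S$, and then sorts the sequence. Thus $\lambda=\lambda(j,S)$.

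The length of such a $w$ is the sum of the original positions of the changed entries [BB, §8.1]. This is $\sum_{s\in S}s-\#\{s\in S:s>2j+1\}$. Since $|\lambda|=2j+2\sum_{s\in S}s$, the summand has degree $2k(j,S)$ in $p,q$. The theorem now follows from (6) and (2). ∎

As a check, take $j=k=1$. The four subsets of $\{1,2\}$ give $\lambda=(2)$, $(2,1,1)$, $(2,2,1,1)$, $(2^4)$, with $M_\lambda=V,\,0,\,0,\,\Lambda^4V$. This is Cohn's theorem that $A^+$ is generated by $V$ and the tetrads.

## 3. When $M_\lambda$ vanishes

Fix $c\ge1$. For a partition $\lambda$, let $\alpha=(\lambda'_1,\dots,\lambda'_c)$. Let $\beta$ be the partition obtained by deleting the first $c$ columns of $\lambda$. Put $\varepsilon_c(\lambda)=|\alpha|-|\beta|$.

**Lemma 3.1.**

(a) *If $(m_1,\dots,m_D)$ is a weight of $M_\lambda$, then $\varepsilon_c(\lambda)\le\sum_i\min(2m_i,\,c(c-1))$.*

(b) *If $\varepsilon_c(\lambda)=Dc(c-1)$ and $F=K^c$, then*
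$$M_\lambda\cong(\det V)^{\binom c2}\otimes\operatorname{Hom}_{GL(F)}\bigl(\mathbb S_\alpha F,\ (\det F)^{D(c-1)}\otimes\mathbb S_\beta(F\otimes V)\bigr).$$

*Proof.* The isomorphism of polynomial functors (2) also holds for superspaces. Take $E$ with odd part $F$ and even part $G$, where $\dim G$ is large. This gives
$$\Lambda(\Lambda^2F\otimes V)\otimes\operatorname{Sym}(F\otimes G\otimes V)\otimes\Lambda(\operatorname{Sym}^2G\otimes V)=\bigoplus_{\mu\subset\lambda}\mathbb S_{\mu'}F\otimes\mathbb S_{\lambda/\mu}G\otimes M_\lambda. \tag{7}$$

Call the degree in $F$ minus the degree in $G$ the *excess*. We have $\mathbb S_{\mu'}F=0$ unless $\mu$ has at most $c$ columns. So for fixed $\lambda$, the term of largest excess on the right is $\mathbb S_\alpha F\otimes\mathbb S_\beta G\otimes M_\lambda$, and its excess is $\varepsilon_c(\lambda)$.

On the left, only the factors $\Lambda(\Lambda^2F\otimes x_i)$ contribute positive excess. Each contributes at most $\min(2m_i,c(c-1))$. This proves (a).

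The part of the left side with excess $Dc(c-1)$ is
$$\Lambda^{\rm top}(\Lambda^2F\otimes V)\otimes\operatorname{Sym}(F\otimes G\otimes V).$$
By (a), the corresponding part of the right side is the sum of the $\mathbb S_\alpha F\otimes\mathbb S_\beta G\otimes M_\lambda$ with $\varepsilon_c(\lambda)=Dc(c-1)$. The pair $(\alpha,\beta)$ determines $\lambda$, so the Cauchy formula gives (b). ∎

Taking $G=0$ in (7) gives, for any $F$,
$$\Lambda(\Lambda^2F\otimes V)=\bigoplus_\lambda\mathbb S_{\lambda'}F\otimes M_\lambda. \tag{8}$$

For $\lambda=\lambda(j,S)$, the definitions give
$$\varepsilon_c(\lambda)=c(c+3)+2\Bigl(y_1+\dots+y_c-j-\sum_{s\in S}s\Bigr).$$
In particular,
$$\varepsilon_c(\lambda)=c(c+3)-2j\qquad\text{for } c=|S|. \tag{9}$$

Now let $j=1$, $k=k(1,S)$ and $S_0=S\cap\{1,2\}$. For $S_0=\emptyset,\{1\},\{2\},\{1,2\}$ we have $y_k=-1,1,2,2$ respectively. Hence
$$\varepsilon_k(\lambda)=\begin{cases}k(k+3)-2,&|S_0|=1,\\ k(k+3)-4,&|S_0|=0\text{ or }2.\end{cases} \tag{10}$$

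**Lemma 3.2.** *Let $\lambda=\lambda(j,S)$ and $k=k(j,S)$. Let $D=3$, and suppose that $M_\lambda$ has a weight of $x_3$-degree $d$. (The case $d=0$ is the case $D=2$.)*

(a) *If $j=0$ and $k\ge1$, then $k\ge3$. If also $d\le1$, then $k\ge5$.*

(b) *If $j=1$, $k\ge2$ and $d=0$, then $k\ge4$.*

(c) *If $j=1$, then $\{1,2\}\subset S$ in each of the following cases: $k=4$ and $d=0$; $\ k=3$ and $d\le1$; $\ k=2$.*

*Proof.* We apply Lemma 3.1(a).

(a) Here $|S|=k$. By (9), $k(k+3)\le3k(k-1)$, so $k\ge3$. If $d\le1$, then $k(k+3)\le2k(k-1)+2$, so $k\ge5$.

(b) By (10), $(k+4)(k-1)\le2k(k-1)$, so $k\ge4$.

(c) In the three cases, the upper bound for $\varepsilon_k$ is $24,14,6$. Each of these equals $k(k+3)-4$, so (10) excludes $|S_0|=1$. If $S_0=\emptyset$, then $|S|=k-1$, and (9) gives $\varepsilon_{k-1}=16,8,2$. These values exceed the respective bounds $12,6,0$. ∎

## 4. When $M_\lambda$ does not vanish

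We need two families of partitions in Frobenius notation. For $s_1>\dots>s_r$ (with $s_r\geq 2$ in the first line and $s_r\ge4$ in the second),
$$\begin{aligned}\lambda(0,\{s_1,\dots,s_r\})&=(s_1-2,\dots,s_r-2\,|\,s_1+1,\dots,s_r+1),\\ \lambda(1,\{s_1,\dots,s_r,2,1\})&=(s_1-2,\dots,s_r-2,1,0\,|\,s_1+1,\dots,s_r+1,3,2).\end{aligned}\tag{11}$$
Indeed, the legs are the nonnegative numbers among the $\lambda_i'-i=y_i+1$. The arms are the numbers $-1-t$, where $t$ is a negative integer missing from that sequence [M, I.(1.7)].

**Proposition 4.1.** *The following spaces are infinite-dimensional:*

1. *$H^{(0)}_k(\mathfrak h_2)$ for $k\ge5$;*
2. *the part of $H^{(0)}_4(\mathfrak h_3)$ of $x_3$-degree 2;*
3. *$H^{(1)}_k(\mathfrak h_2)$ for $k\ge4$;*
4. *the part of $H^{(1)}_3(\mathfrak h_3)$ of $x_3$-degree 1.*

*Proof.* Put $r=k-j$. Choose any integers $s_1>\dots>s_r\ge7$ with consecutive differences at least 5, and let $\lambda$ be as in (11). There are infinitely many choices. By Theorem 2.1, it suffices to show that each $M_\lambda$ is nonzero in the required $x_3$-degree.

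Put
$$\mu=\begin{cases}(s_1-2,\dots,s_r-2\,|\,s_1-3,\dots,s_r-3),&j=0,\\ (s_1-2,\dots,s_r-2,1\,|\,s_1-3,\dots,s_r-3,0),&j=1.\end{cases}$$
By (3), $\mathbb S_\mu E$ occurs in $\Lambda(\operatorname{Sym}^2E\otimes x_1)$.

The skew shape $\lambda/\mu$ consists of $r$ columns of height 4 and, when $j=1$, one rectangle with three rows and two columns. By the choice of the $s_i$, no two of these pieces share a row or a column. So the skew Schur function of $\lambda'/\mu'$ is $h_4^r$ for $j=0$ and $h_4^r\,s_{(3,3)}$ for $j=1$.

Let $V'$ be the span of $x_2,\dots,x_D$. By (8), $M_\lambda$ contains the $GL(V')$-module
$$\operatorname{Hom}_{GL(F)}\bigl(\mathbb S_{\lambda'/\mu'}F,\ \Lambda(\Lambda^2F\otimes V')\bigr),\qquad \dim F\gg0.$$
Put $F_0=K^r$ and $P=K^{2j}$. Multiplication and comultiplication of symmetric functions are adjoint. Hence this module is the $GL(F_0)$-weight space of weight $(4^r)$ in
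$$Y=\operatorname{Hom}_{GL(P)}\bigl((\det P)^3,\ \Lambda(\Lambda^2(F_0\oplus P)\otimes V')\bigr).$$

Every partition of $4r$ with at most $r$ parts dominates $(4^r)$. So every nonzero polynomial $GL_r$-module of degree $4r$ has this weight. It remains to find one such submodule of $Y$ in each case.

1. Here $r\ge5$. Take $\Lambda^{2r}(\Lambda^2F_0\otimes x_2)$, which is nonzero because $2r\le\binom r2$.
2. Here $r=4$. Take $\Lambda^6(\Lambda^2F_0\otimes x_2)\otimes\Lambda^2(\Lambda^2F_0\otimes x_3)$.
3. Here $r\ge3$. The module $\Lambda^6(F_0\otimes P\otimes x_2)$ contains $\mathbb S_{(2,2,2)}F_0\otimes(\det P)^3\neq0$. Multiply it by $\Lambda^{2r-3}(\Lambda^2F_0\otimes x_2)$, which is nonzero because $2r-3\le\binom r2$.
4. Here $r=2$. Take $\Lambda^6(\Lambda^2(F_0\oplus P)\otimes x_2)\otimes(\Lambda^2F_0\otimes x_3)\cong(\det F_0)^4\otimes(\det P)^3$. ∎

## 5. Proofs of Theorems A and B

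We use two classical facts [McC]. For $D=3$, the natural map $J(3)\to A^+$ is surjective (Cohn). It is injective in $x_3$-degree at most 1 (Shirshov and Macdonald).

**Lemma 5.1.** *For $D=3$ we have $\mathfrak h_3\cong TAG(A^+)$. The resulting map $\mathfrak g_3\to\mathfrak h_3$ is surjective, and it is bijective in $x_3$-degree at most 1. In particular, $\mathfrak g_2\cong\mathfrak h_2$.*

*Proof.* By [KM, §3.3], there is a homomorphism $TAG(A^+)\to\mathfrak h_3$ which is the identity on $\mathfrak{sl}_2\otimes A^+$. It is onto because $A^-\cap[A,A]=[A^+,A^+]$; see [KM, §2.2].

Its kernel $Z$ is an ideal on which $\mathfrak{sl}_2$ acts trivially. So $Z$ commutes with the generating space $\mathfrak{sl}_2\otimes A^+$, and is central. It also lies in the derived algebra. The five-term exact sequence therefore makes $Z$ a quotient of $H_2^{(0)}(\mathfrak h_3)$. This space is zero by Theorem 2.1 and Lemma 3.2(a). (The vanishing of $Z$ is also in [KM, §5.9].)

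The part of $TAG(J)$ of $x_3$-degree at most 1 depends only on the corresponding part of $J$. The remaining claims now follow from the two classical facts. ∎

**Proof of Theorem B.** The general formula is Theorem 2.1 combined with Lemma 5.1.

For $j=0$ and $k=5$, take $c=5$. By (9), $\varepsilon_5=40=Dc(c-1)$. By (11), $\alpha=\beta+(8^5)$, and $\beta$ runs once through all partitions with at most five parts. Lemma 3.1(b) and the Cauchy formula give
$$H_5^{(0)}(\mathfrak g_2)\cong(\det V)^{10}\otimes\bigoplus_\beta\operatorname{Hom}_{GL(F)}(\mathbb S_\beta F,\mathbb S_\beta(F\otimes V))=(\det V)^{10}\otimes\operatorname{Sym}(F^*\otimes F\otimes V)^{GL(F)}.\qquad∎$$

**Proof of Theorem A.** For $D=2$, combine Theorem B with Lemma 3.2(a),(b) and Proposition 4.1(1),(3).

For $D\ge3$, the vanishing statements are (1). Since $\mathfrak g_D$ is a retract of $\mathfrak g_{D+1}$, it remains to prove that $H_3^{(1)}(\mathfrak g_3)$ and $H_4^{(0)}(\mathfrak g_3)$ are infinite-dimensional.

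The complexes $\Lambda\mathfrak g_3$ and $\Lambda\mathfrak h_3$ agree in $x_3$-degree 1. So the first claim is Proposition 4.1(4).

For the second claim, let a subscript $[2]$ denote the part of $x_3$-degree 2. Let $\mathfrak i=\ker(\mathfrak g_3\to\mathfrak h_3)$ and $I=\mathfrak i_{[2]}$. Since $\mathfrak i$ vanishes in $x_3$-degrees 0 and 1, there is an exact sequence of complexes
$$0\to\Lambda^{\bullet-1}\mathfrak g_2\otimes I\to(\Lambda^\bullet\mathfrak g_3)_{[2]}\to(\Lambda^\bullet\mathfrak h_3)_{[2]}\to0.$$
The left term is the shifted Chevalley–Eilenberg complex of the $\mathfrak g_2$-module $I$. We get an exact sequence
$$H_4(\mathfrak g_3)_{[2]}\to H_4(\mathfrak h_3)_{[2]}\to H_2(\mathfrak g_2,I).$$

Filter $I$ by degree; the induced filtration of its complex is finite in each total degree. The quotients are trivial $\mathfrak g_2$-modules containing only the types $L(0)$ and $L(2)$. Neither type occurs in $H_2(\mathfrak g_2)$, by (1). Hence $H_2(\mathfrak g_2,I)^{\mathfrak{sl}_2}=0$.

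So $H_4^{(0)}(\mathfrak g_3)_{[2]}$ maps onto $H_4^{(0)}(\mathfrak h_3)_{[2]}$, which is infinite-dimensional by Proposition 4.1(2). ∎

## 6. Special identities and characters

**Proof of Theorem D.** Write $J=J(3)$. By Lemma 5.1, $\mathfrak i$ is the sum of $\mathfrak{sl}_2\otimes SI$ and the image of $J\wedge SI$ in $\mathcal BJ$. An expression $a(cb)-(ac)b$ with one argument in $SI$ lies in $J\cdot SI$. So the adjoint part of $[\mathfrak g_3,\mathfrak i]$ is $\mathfrak{sl}_2\otimes(J\cdot SI)$.

Consider the exact sequence
$$H_2(\mathfrak g_3)\to H_2(\mathfrak h_3)\to\mathfrak i/[\mathfrak g_3,\mathfrak i]\to H_1(\mathfrak g_3).$$
By (1), the first term has no adjoint part. The last map is zero because $\mathfrak i$ vanishes in degree 1. Hence
$$SI/(J\cdot SI)\cong H_2^{(1)}(\mathfrak h_3).$$

By Lemma 3.2(c), only the sets $S=\{n+4,2,1\}$ with $n\ge0$ contribute. For such a set, $\lambda'=(n+6,5,5,1^n)$. With $c=2$ we have $\alpha=(n+6,5)$, $\beta=(n+1,1^4)$ and $\varepsilon_2=6$. Put $U=F\otimes V$, which has dimension 6. Lemma 3.1(b) gives
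$$M_\lambda\cong\det V\otimes\operatorname{Hom}_{GL(F)}\bigl(\mathbb S_{(n+3,2)}F,\ \mathbb S_{(n+1,1^4)}U\bigr).$$

By Pieri's rule,
$$\operatorname{Sym}^nU\otimes\Lambda^5U=\mathbb S_{(n+1,1^4)}U\ \oplus\ (\operatorname{Sym}^{n-1}U\otimes\det U).$$
The last summand does not contain $\mathbb S_{(n+3,2)}F$, because $\det U=(\det F)^3(\det V)^2$. Moreover, $\Lambda^5U=F\otimes(\det F)^2\otimes V^*\otimes(\det V)^2$. Therefore
$$M_\lambda\cong V^*\otimes(\det V)^3\otimes\operatorname{Hom}_{GL(F)}(\operatorname{Sym}^{n+1}F,\ F\otimes\operatorname{Sym}^nU)\cong\mathbb S_{(3,3,2)}V\otimes\operatorname{Sym}^nV.\qquad∎$$

**Proof of Theorem C, parts 1 and 2.** Put $\chi_j=\sum_k(-1)^k[H^{(j)}_k(\mathfrak g_D)]$. This is the multiplicity of $L(2j)$ in $\Lambda_{-1}[\mathfrak g_D]$. We compute characters modulo a monomial ideal $\mathfrak m$:

* for $D=2$, $\mathfrak m$ is generated by the monomials of degree 20;
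* for $D=3$, $\mathfrak m$ is generated by $x_3^2$ and the monomials of degree 14.

By Lemma 5.1, Theorem 2.1 applies to $\mathfrak g_D$ modulo $\mathfrak m$. By Lemma 3.2(a), invariant homology with $k\ge1$ and $x_3$-degree at most 1 has degree at least $2+3+4+5+6=20$. So $\chi_0\equiv1$ in both cases. Write $\chi_1\equiv-[V]+\Delta$.

*The case $D=2$.* Adjoint homology with $k\ge5$ has degree at least $1+4+5+6+7=23$. By Lemma 3.2(b),(c), the only contribution to $\Delta$ comes from $k=4$ and $S=\{6,5,4,2,1\}$. Here $\lambda'=(8,8,8,7,7)$. Lemma 3.1(b) with $c=4$ gives
$$M_\lambda=(\det V)^6\otimes\operatorname{Hom}_{GL(F)}\bigl(\mathbb S_{(2,2,2,1)}F,\Lambda^7(F\otimes V)\bigr)=\mathbb S_{(10,9)}V.$$
So $\Delta=[\mathbb S_{(10,9)}V]$.

*The case $D=3$.* Adjoint homology with $k\ge4$ has degree at least $1+4+5+6=16$. By (1) and Lemma 3.2(c), the only contribution comes from $k=3$ and $S=\{5,4,2,1\}$. Here $\lambda'=(7,7,6,6)$, and the degree is 13.

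Apply (8) with $\dim F=4$, so that $\dim\Lambda^2F=6$. The only possible weight of degree 13 and $x_3$-degree at most 1 is $(6,6,1)$. The corresponding weight space of $\Lambda(\Lambda^2F\otimes V)$ is $(\det F)^6\otimes\Lambda^2F=\mathbb S_{\lambda'}F$. So $\Delta=-x_1^6x_2^6x_3$.

In both cases $\Delta$ lies in the top degree modulo $\mathfrak m$. Hence
$$\Lambda_{-1}\bigl([\mathfrak g_D]+\Delta[L(2)]\bigr)\equiv\Lambda_{-1}[\mathfrak g_D]-\Delta[L(2)].$$
Thus the pair $([J(D)]+\Delta,\ [\mathcal BJ(D)])$ solves the equations defining $(\mathsf a,\mathsf b)$ modulo $\mathfrak m$. These equations determine their solution degree by degree, so $\mathsf a\equiv[J(D)]+\Delta$.

By Lemma 5.1, the true dimension in multidegree $(6,6,1)$ is that of $A^+$, namely
$$\tfrac12\Bigl(13\tbinom{12}6+\tbinom63\Bigr)=6016.$$
The case $D>3$ follows by setting the other variables equal to zero. ∎

## 7. Proof of Theorem C, part 3

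This section is independent of the previous ones, and its notation is local. Let $D\ge2$, and suppose that $a_n=\dim J_n(D)$ satisfies (E). We have $2^{n-1}\le a_n\le(4D)^n$: the lower bound comes from $J(2)=A^+$, and the upper bound from counting nonassociative monomials. So $a(z)=\sum a_nz^n$ has radius of convergence $\varrho\in(0,1)$.

**Step 1: an integral form of (E).** Put $t=e^{i\theta}$, $s=2+2\cos\theta$ and $w=1-Dz$. Write $t^k+t^{-k}=T_k(s)$, a polynomial in $s$. For $|z|<\varrho$, the product in (E) equals $e^{(2-s)a(z)}g(z,s)$, where
$$g(z,s)=\exp\Bigl(-\sum_{k\ge2}a(z^k)T_k(s)/k\Bigr).$$
Because $\varrho<1$, the function $g$ is holomorphic and nowhere zero on a complex neighbourhood of $\{|z|\le\varrho\}\times[0,4]$. It is positive for real arguments.

The even part in $\theta$ of $t(Dzt^{-1}+1-Dz-t)$ is $(1-\cos\theta)(s-w)$. Define
$$I_l(z,u)=\int_0^4s^{\,l-1/2}(4-s)^{1/2}g(z,s)e^{-us}\,ds\qquad(l=0,1).$$
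Then (E) becomes
$$I_1(z,a(z))=w\,I_0(z,a(z))\qquad(|z|<\varrho). \tag{12}$$

**Step 2: $a(z)\to+\infty$ as $z\uparrow\varrho$, and $\varrho=1/D$.** Suppose $a(\varrho)<\infty$. Let $\nu$ be the positive measure defining $I_0$ at the point $(\varrho,a(\varrho))$. By continuity, $\int(s-w)\,d\nu=0$. Hence at this point
$$\partial_u(I_1-wI_0)=-\int s(s-w)\,d\nu=-\int(s-w)^2\,d\nu<0.$$
The implicit function theorem then continues $a$ holomorphically across $\varrho$. This contradicts Pringsheim's theorem, since $a_n\ge0$.

So $a(z)\to+\infty$. The normalized measures then concentrate at $s=0$, and $w=I_1/I_0\to0$. Thus $\varrho=1/D$.

**Step 3: asymptotics.** Let $z$ range over a small closed disc $U$ centred at $1/D$. For $0\le\arg u\le\pi/2$, deform $[0,4]$ to the polygonal path
$$0\to\eta(1-i)\to4+\eta(1-i)\to4,$$
with $\eta>0$ small. The middle segment contributes $O(e^{-\eta|u|})$. Watson's lemma on the other two segments gives, uniformly as $|u|\to\infty$,
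$$I_l=u^{-l-1/2}\bigl(b_l+c_l/u+O(|u|^{-2})\bigr)+e^{-4u}u^{-3/2}\bigl(d_l+O(|u|^{-1})\bigr).$$
The coefficients are holomorphic in $z$. We have $b_0=2b_1=2\sqrt\pi\,g(z,0)\neq0$, and $d_1$ is a nonzero constant multiple of $g(z,4)$. The conjugate path gives an expansion of the same form for $-\pi/2\le\arg u\le0$.

Put $\gamma(z)=-d_1/b_1\ne0$, and fix $B>1/|4\gamma(1/D)|$. For large $R$, the region
$$\Omega=\{u:\ \operatorname{Re}u>R,\ |ue^{-4u}|<B\}$$
is connected, since each vertical slice is an interval meeting the real axis. On $\Omega$ we have $e^{-4u}=O(|u|^{-1})$. So for large $R$, the function $\Theta=I_0/(2I_1)$ is holomorphic on $U\times\Omega$, and
$$\Theta(z,u)=u+\beta(z)+\gamma(z)\,ue^{-4u}+O(|u|^{-1})\qquad(\operatorname{Im}u\ge0), \tag{13}$$
with $\beta$ holomorphic. A similar formula holds for $\operatorname{Im}u\le0$. In particular, $|\Theta-u|\le C$ on $U\times\Omega$, for a constant $C>0$ which remains valid when $R$ is increased.

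**Step 4: the contradiction.** Put $v=1/(2w)$, so that $z=z(v)=(1-1/(2v))/D$. The disc $|z|<1/D$ corresponds to the half-plane $\operatorname{Re}v>1/4$.

Increase $R$ so that $z(v)\in U$ and $\operatorname{Re}v>1/4$ whenever $u\in\Omega$ and $|v-u|\le2C$. By Rouché's theorem, for each $u\in\Omega$ the equation $v=\Theta(z(v),u)$ has exactly one solution $v=\phi(u)$ in the disc $|v-u|<2C$. This solution is simple, so $\phi$ is holomorphic on $\Omega$.

For large real $v$, the number $u=a(z(v))$ is large and real, and (12) gives $v=\phi(u)$. Hence $a(z(\phi(u)))=u$ on a real ray. By the identity theorem, this holds on all of $\Omega$. Consequently $\phi'$ has no zero in $\Omega$.

Now let $u_n=\frac14\log(\pi n)+i\pi n$, so that $u_ne^{-4u_n}\to i$. By (13),
$$\phi(u_n+\zeta)-u_n\longrightarrow\zeta+\beta(1/D)+i\gamma(1/D)e^{-4\zeta},$$
locally uniformly on the half-plane $|e^{-4\zeta}|<B$. The derivative of the limit is $1-4i\gamma(1/D)e^{-4\zeta}$. It is not identically zero, and by the choice of $B$ it has a zero in this half-plane. By Hurwitz's theorem, $\phi'$ has a zero in $\Omega$. This contradiction completes the proof. ∎
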